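\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Flat free boundaries for semilinear problems]{A short proof of smoothness of flat free boundaries\\ for oscillating semilinear problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Kriventsov and Shahgholian proved that flat free boundaries for $\Delta u=f(u)$ are $C^\infty$, for a class of singular nonlinearities which may oscillate between different homogeneities. We give a short, self-contained proof of their theorem.

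Flatness is improved with one harmonic barrier in a thin strip, and derivatives of every order come from one $L^2$ estimate for finite differences. No Harnack inequality is needed, and no Schauder or $W^{1,p}$ theory for degenerate equations. A brief additional argument removes the restriction $\gamma_1>-1/3$ on the lower exponent of $f$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the free boundary of a nonnegative solution to
\begin{equation}\label{e:pde}
\Delta u=f(u)\quad\text{in }\{u>0\},\qquad |\nabla u|=0\quad\text{on }\p\{u>0\}.
\end{equation}
The obstacle problem $f=1$ and the Alt--Phillips problem $f(t)=t^\gamma$, $|\gamma|<1$, have a scaling symmetry \cite{AP}. That symmetry is lost for
\[
f(t)=t^\gamma(2-\log t)\qquad\text{or}\qquad f(t)=t^{\alpha\sin(\log(2-\log t))}\quad(|\alpha|\text{ small}),
\]
and the second example does not even have a limiting homogeneity at $t=0$.

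Allen, Kriventsov and Shahgholian \cite{AKS} showed that flat free boundaries of minimizers are nevertheless smooth. They begin with growth and nondegeneracy estimates, obtain a cone of monotonicity from the Kelvin transform, and convert it into pointwise bounds on $\nabla u$ and $D^2u$. A hodograph transform then leads to a degenerate equation, for which they develop weighted Sobolev inequalities, Moser iteration and Caffarelli--Peral $W^{1,p}$ estimates.

We know of no other proof for this class of $f$. For pure powers there is a second route. De Silva and Savin \cite{DS} obtain $C^{1,\alpha}$ regularity by the improvement of flatness method of \cite{D}, which rests on a Harnack inequality at the free boundary. Smoothness then follows from Restrepo and Ros-Oton \cite{RR} or from Carducci and Tortone \cite{CT}, who build on the degenerate Schauder theory of \cite{TTV}; see also \cite{FK,CLW}. Thus both routes pass through a boundary regularity theory for degenerate operators. Two observations let us do without one.

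The first is that a solution is controlled in a thin strip around the free boundary by its values on the top of the strip. This follows by comparison with a quadratic harmonic polynomial. To improve flatness we therefore need compactness only away from the free boundary, where interior estimates for the Laplacian provide it.

The second is that smoothness of the free boundary involves only horizontal derivatives of the hodograph transform, and these commute with the degenerate weight. Caccioppoli's inequality and summation by parts bound them in weighted $L^2$, to any order, whatever the weight is. Removing the weight costs a fixed power of the distance to the boundary, which is harmless when derivatives of all orders are available.

Several ingredients are borrowed. The unknown $h^{-1}(u)$ used below goes back to \cite{AP} for powers, and the scheme of linearizing and iterating is that of \cite{D,DS}. Barriers made from one-dimensional profiles are a standard device; see for instance \cite{AS}. The role of zero capacity for strongly degenerate weights is known from \cite{STV}. The hodograph transform is the variant of \cite{KN} used in \cite{AKS}, and for power weights its weak Neumann formulation appears in \cite{CT}. Our $L^2$ estimate uses finite difference forms of the Gagliardo--Nirenberg and Moser inequalities \cite{N,M}, localized by powers of a cutoff as in \cite{KS}.

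No result of \cite{AKS} is assumed. We rely only on textbook facts: the maximum principle, interior $W^{2,p}$ estimates, Campanato's iteration, and unweighted Sobolev and interpolation inequalities on a ball.

\subsection{Assumptions on the nonlinearity}

Fix $-1<\gamma_1\le\gamma_2<1$ and write $F(t)=\int_0^tf$. We assume that
\begin{enumerate}
\item[(H1)] $f$ is continuous, positive and integrable on $(0,1]$;
\item[(H2)] $1+\gamma_1\le tf(t)/F(t)\le1+\gamma_2$ for $0<t\le1$.
\end{enumerate}
Every $f$ in the class $\mathcal F(M,\gamma_1,\gamma_2)$ of \cite{AKS} qualifies: conditions (A1) and (A2) there imply (H1), and (A3) is (H2). Their condition (A4), which serves the Kelvin transform, is not needed.

We set $F(t)=F(1)t^{f(1)/F(1)}$ and $f=F'$ for $t>1$, so that (H2) holds for all $t>0$. This has no effect on statements about functions $u\le1$.

\subsection{Main results}

Let $H_{\le1}=\{u\in W^{1,2}(B_1):0\le u\le1\}$, where $B_1\subset\R^n$ and $n\ge2$. As in \cite{AKS}, an \emph{$H_{\le1}$-minimizer} is a function $u\in H_{\le1}$ which minimizes
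\[
J(u)=\int_{B_1}\tfrac12|\nabla u|^2+F(u)
\]
among the elements of $H_{\le1}$ with the same trace. Let $h$ be the solution of $h''=f(h)$, $h(0)=h'(0)=0$, that is positive for $t>0$, extended by zero to $t<0$. The flatness hypothesis is
\begin{equation}\label{e:flat}
h(x_n-\e)\le u(x)\le h(x_n+\e)\qquad\text{in }B_1.
\end{equation}
The following is the main theorem of \cite{AKS}, under the weaker assumptions above.

\begin{theorem}\label{t:main}
Suppose $\gamma_1>-1/3$. There is $\e=\e(n,\gamma_1,\gamma_2)>0$ such that $\p\{u>0\}\cap B_{1/2}$ is a $C^\infty$ hypersurface for every $H_{\le1}$-minimizer $u$ satisfying \eqref{e:flat}.
\end{theorem}

In Section \ref{s:flat} we show that the gradient of $h^{-1}(u)$ stays close to $e_n$ up to the free boundary. In Section \ref{s:hodograph} we deduce Theorem \ref{t:main} from an $L^2$ estimate, which is proved in Section \ref{s:L2}.

Minimality and the condition $\gamma_1>-1/3$ are each used only once. In Section \ref{s:all}, which is not needed for Theorem \ref{t:main}, we dispense with both. This covers the range $\gamma_1\le-1/3$ left open in \cite{AKS}.

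\begin{theorem}\label{t:all}
Theorem \ref{t:main} holds for every $\gamma_1>-1$. It also holds for every nonnegative $u\in C^1(B_1)$ satisfying \eqref{e:pde} and \eqref{e:flat}, whether or not $u$ is a minimizer.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

We write $x=(x',x_n)$, $B_R^+=B_R\cap\{x_n>0\}$, and $B_R'$ for a ball in $\R^{n-1}$. Constants depending only on $n,\gamma_1,\gamma_2$ are called universal. Given a horizontal unit vector $e$ (that is, $e\perp e_n$) and $\tau,\sigma>0$, we put
\[
Tg(x)=g(x+\tau e),\qquad Dg=\frac{Tg-g}{\tau},\qquad \chi_\sigma(t)=\min\{1,(t/\sigma-1)_+\}.
\]
Integrating (H2) gives
\begin{equation}\label{e:F}
\lambda^{1+\gamma_2}F(t)\le F(\lambda t)\le\lambda^{1+\gamma_1}F(t)\qquad\text{for }0<\lambda\le1.
\end{equation}
The next lemma is standard (compare \cite{GG}), and is our only use of minimality.

\begin{lemma}\label{l:min}
An $H_{\le1}$-minimizer $u\not\equiv1$ belongs to $C^1(B_1)$ and satisfies \eqref{e:pde}.
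\end{lemma}

\begin{proof}
By (H2) and \eqref{e:F}, $f(t)\le2F(1)t^{\gamma_1}$ on $(0,1]$, so $F\in C^{0,\theta}([0,1])$ with $\theta=\min\{1,1+\gamma_1\}$. The harmonic replacement $\bar u$ of $u$ in a ball $B\subset B_1$ of radius $R$ is a competitor. Hence
\[
\fint_B|\nabla(u-\bar u)|^2\le C\fint_B|u-\bar u|^\theta\le C\Big(R^2\fint_B|\nabla(u-\bar u)|^2\Big)^{\theta/2}.
\]
The left side is therefore at most $CR^{2\theta/(2-\theta)}$, and Campanato's iteration shows that $\nabla u$ is locally H\"older continuous. As $u\ge0$, we have $\nabla u=0$ on $\{u=0\}$.

Since $F$ is increasing, the competitors $(u-\psi)_+$ with $0\le\psi\in C_c^\infty(B_1)$ show that $u$ is subharmonic. So $u<1$ in $B_1$, and variations of either sign are allowed in $\{u>0\}$.
\end{proof}

The nonlinearity will enter only through the weight $a=(h')^2$. Set
\[
s_i=\frac{2(1+\gamma_i)}{1-\gamma_i}>0\qquad(i=1,2),
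\]
and note that $\gamma_1>-1/3$ means $s_1>1$.

\begin{lemma}\label{l:weight}
The weight $a$ is positive and $C^1$ on $(0,\infty)$, and
\begin{equation}\label{e:a}
s_1\le\frac{ta'(t)}{a(t)}\le s_2 .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $h$ amounts to $h'=\sqrt{2F(h)}$, that is, $h^{-1}(y)=\int_0^y(2F)^{-1/2}$. By \eqref{e:F} this formula defines a bijection of $[0,\infty)$, and with $y=h(t)$,
\[
\frac{th'(t)}{h(t)}=\int_0^1\Big(\frac{F(y)}{F(\lambda y)}\Big)^{1/2}d\lambda\in\Big[\frac2{1-\gamma_1},\frac2{1-\gamma_2}\Big].
\]
Since $a=2F(h)$, the quantity $ta'/a$ is the product of this one and $yf(y)/F(y)$.
\end{proof}

We work with $w=h^{-1}(u)$. Dividing $u$ and $h$ by the same constant does not change $w$, so we may assume $a(1)=1$. Then $t^{s_2}\le a(t)\le t^{s_1}$ for $t\le1$.

\begin{definition}\label{d:sol}
Let $a>0$ be any $C^1$ function on $(0,\infty)$ satisfying \eqref{e:a} and $a(1)=1$, and let $h(t)=\int_0^t\sqrt a$. A function $w\ge0$ on a ball is a \emph{solution}, with weight $a$, if $u=h(w)$ is $C^1$ and $\Delta u=h''(w)$ weakly in $\Omega=\{w>0\}$. It is \emph{$\e$-flat in $B_R(x_0)$ in the direction $\nu$} if
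\[
((x-x_0)\cdot\nu-\e R)_+\le w(x)\le((x-x_0)\cdot\nu+\e R)_+\qquad\text{in }B_R(x_0).
\]
Here $|\nu|=1$, and $\nu=e_n$ if no direction is named.
\end{definition}

Thus \eqref{e:flat} says that $w$ is $\e$-flat in $B_1$. Rigid motions preserve solutions, and $w(Rx)/R$ is a solution with weight $a(Rt)/a(R)$.

In $\Omega$, a solution lies in $C^1\cap W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies
\begin{equation}\label{e:w}
\Delta w=\frac{a'(w)}{2a(w)}\big(1-|\nabla w|^2\big).
\end{equation}
Multiplying by $a(w)\p_nw$ gives the conservation law associated with vertical translations:
\begin{equation}\label{e:X}
\dv X=0\quad\text{in }\Omega,\qquad X=a(w)\Big(\p_nw\,\nabla w-\tfrac12(1+|\nabla w|^2)e_n\Big).
\end{equation}
In terms of $E=\nabla w-e_n$,
\begin{equation}\label{e:XE}
X=a(w)\big(E+(E\cdot e_n)E-\tfrac12|E|^2e_n\big).
\end{equation}

\begin{lemma}\label{l:interior}
For each compact $K\subset B_1^+$ there is $C_K=C(K,n,\gamma_1,\gamma_2)$ with the following property. If a solution $w$ is $\e$-flat in $B_1$ and $\e\le1/C_K$, then $|\nabla w-e_n|\le C_K\e$ on $K$.
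\end{lemma}

\begin{proof}
On a fixed neighborhood of $K$ we have $c\le w\le2$, so $u$ and $\Delta u$ are bounded there. Hence $\nabla u$ and $\nabla w$ are bounded on a smaller neighborhood. There $g=w-x_n$ satisfies $|g|\le\e$ and, by \eqref{e:w}, a linear equation with bounded drift:
\[
\Delta g+\frac{a'(w)}{2a(w)}(\nabla w+e_n)\cdot\nabla g=0 .
\]
The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>n$ gives $|\nabla g|\le C\e$ on $K$.
\end{proof}

The last lemma of this section turns weighted $L^2$ bounds into pointwise bounds on horizontal slices. It involves no equation, and we will use it twice.

\begin{lemma}\label{l:slice}
For each $k\ge1$ there is $m=m(k,n,s_2)\ge2$ with the following property. Let $\phi\in C(B_{1/4}^+)$ satisfy $|\phi|\le1$ and
\[
\int_{B_{1/4}^+}x_n^{s_2}|\p_e^m\phi|^2\le A\qquad\text{for every horizontal unit vector }e.
\]
Then for each $r\in(0,1/16]$ there is $t\in(r,2r)$ with
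\[
\|\phi(\cdot,t)\|_{C^k(B'_{1/8})}\le C(A,k,n,s_2)\,r^{-1/2}.
\]
\end{lemma}

\begin{proof}
By polarization, each horizontal derivative of order $m$ is a linear combination of derivatives $\p_e^m$. So Fubini's theorem gives $t\in(r,2r)$ for which $g=\phi(\cdot,t)$ satisfies $\|\nabla^mg\|_{L^2(B'_{1/8})}\le Cr^{-(s_2+1)/2}$. Take $m\ge(k+n)(s_2+1)$ and $\theta=(k+n)/m$. The Sobolev and interpolation inequalities on $B'_{1/8}$ \cite{N} give
\[
\|g\|_{C^k}\le C\|g\|_{W^{k+n,2}}\le C\|g\|_{L^2}^{1-\theta}\big(\|g\|_{L^2}+\|\nabla^mg\|_{L^2}\big)^\theta\le Cr^{-1/2}.\qedhere
\]
\end{proof}

\section{Flat implies Lipschitz}\label{s:flat}

By \eqref{e:w}, $w$ is superharmonic where $|\nabla w|>1$ and subharmonic where $|\nabla w|<1$. It can therefore be compared with harmonic functions. To rule out contact on the free boundary, we bend $w$ slightly near its zero level.

\begin{lemma}\label{l:compare}
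Let $w$ be a solution in $B_1$, let $U\Subset B_1$ be open, and let $\psi$ be harmonic near $\overline U$.
\begin{enumerate}
\item[(i)] If $|\nabla\psi|>1$ in $U$ and $\psi\le w$ on $\p U$, then $\psi\le w$ in $U$.
\item[(ii)] If $|\nabla\psi|<1$ in $U$ and $w\le\psi$ on $\p U\cap\Omega$, then $w\le\psi$ in $U\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $W=G(w)$, equation \eqref{e:w} gives
\begin{equation}\label{e:G}
\Delta W=\frac{a'}{2a}G'\,(1-|\nabla w|^2)+G''|\nabla w|^2 ,
\end{equation}
where functions of one variable are evaluated at $w$.

(i) For $\sigma>0$ take $G(t)=\int_0^t\sqrt{a/(a+\sigma)}$. Then $W$ is a $C^1$ function of $u$, and $\nabla W=\nabla u/\sqrt{a+\sigma}$ vanishes outside $\Omega$. In $\Omega$, \eqref{e:G} becomes
\[
\Delta W=\frac{a'}{2a}G'\,(1-|\nabla W|^2).
\]
At a minimum point of $W-\psi$ in $U$ we would have $|\nabla W|>1$. The point would then lie in $\Omega$, with $\Delta(W-\psi)<0$ nearby, which is impossible. So the minimum over $\overline U$ is attained on $\p U$. As $\sigma\to0$, $W\to w$ uniformly on $\overline U$, and (i) follows.

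(ii) We may assume $S=\max_{\overline U}w>0$. For $0<\sigma<S$ and $t>\sigma$ take
\[
G(t)=t-\int_t^S\omega,\qquad\omega(t)=\frac1{s_1\log(t/\sigma)},
\]
so that $G'=1+\omega$ and $tG''=-s_1\omega^2$. Since $G(t)\to-\infty$ as $t\downarrow\sigma$, the function $W-\psi$ attains its maximum over $\overline U\cap\{w>\sigma\}$. Near a maximum point in $U$ we would have $(1+\omega)|\nabla w|<1$, and so $1-|\nabla w|^2>2\omega|\nabla w|^2$. Then \eqref{e:a} and \eqref{e:G} would give
\[
w\Delta W>s_1(1+\omega)\omega|\nabla w|^2-s_1\omega^2|\nabla w|^2\ge0,
\]
which is impossible. So the maximum is attained on $\p U$, where $W\le w\le\psi$. As $\sigma\to0$, $G(t)\to t$ for each $t>0$, and (ii) follows.
\end{proof}

Next we linearize. Convergence is claimed only in the open half ball.

\begin{lemma}\label{l:limit}
Let $w_k$ be solutions that are $\e_k$-flat in $B_1$, with $\e_k\to0$. Then a subsequence of $\phi_k=(w_k-x_n)/\e_k$ converges locally uniformly in $B_1^+$ to a function $\phi$ with $|\phi|\le1$. For every $m$ and every horizontal unit vector $e$,
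\[
\int_{B_{1/4}^+}x_n^{s_2}|\p_e^m\phi|^2\le C(m,n).
\]
\end{lemma}

\begin{proof}[Proof when $\gamma_1>-1/3$]
We have $|\phi_k|\le1$ in $B_1^+$, and $\nabla\phi_k$ is locally bounded there by Lemma \ref{l:interior}. By \eqref{e:a}, the weights $a_k$ are locally equi-Lipschitz on $(0,\infty)$. So along a subsequence $\phi_k\to\phi$ and $a_k\to a$ locally uniformly, where $\phi$ is locally Lipschitz and $t^{s_2}\le a(t)\le t^{s_1}$ for $t\le1$. Dividing \eqref{e:X} by $\e_k$ and using \eqref{e:XE}, we obtain in the limit
\[
\dv(a(x_n)\nabla\phi)=0\qquad\text{in }B_1^+.
\]

For small $\tau$, each difference quotient $z=D^j\phi$, $0\le j<m$, is a bounded solution of the same equation in $B_{1/2}^+$. We claim that Caccioppoli's inequality holds up to $\{x_n=0\}$:
\begin{equation}\label{e:cacc}
\int_{B_{1/2}^+}a\,\zeta^2|\nabla z|^2\le4\int_{B_{1/2}^+}a\,z^2|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(B_{1/2}).
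\end{equation}
Testing with $\chi_\sigma(x_n)^2\zeta^2z$ gives this with $\chi_\sigma(x_n)\zeta$ in place of $\zeta$. We may let $\sigma\to0$, because $z$ is bounded and $\int_0^1a|\chi_\sigma'|^2\le C\sigma^{s_1-1}\to0$. This is our only use of $\gamma_1>-1/3$.

Since $a$ does not depend on $x'$, we also have $\int_{B_R^+}a|Dz|^2\le\int_{B_{R+\tau}^+}a|\nabla z|^2$. Alternating this with \eqref{e:cacc} on $m$ nested balls gives $\int_{B_{1/4}^+}a|D^m\phi|^2\le C(m,n)$. Now let $\tau\to0$.
\end{proof}

\begin{proposition}\label{p:improve}
There are universal $r,\e_0\in(0,1/16]$ with the following property. If a solution $w$ is $\e$-flat in $B_1$, with $0<\e\le\e_0$ and $0\in\p\Omega$, then it is $\e/2$-flat in $B_r$ in a direction $\nu$ with $|\nu-e_n|\le\e/r$.
\end{proposition}

\begin{proof}
We choose $r$ at the end; the constants $C,C_0$ below are universal and independent of $r$. If no $\e_0$ works, there are counterexamples $w_k$ with $\e_k\to0$. Let $\phi$ be the limit from Lemma \ref{l:limit}.

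By Lemma \ref{l:slice}, there is a height $t\in(r,2r)$ with $\|\phi(\cdot,t)\|_{C^2(B'_{1/8})}\le Cr^{-1/2}$. Let $\ell(x')$ be the first order Taylor polynomial of $\phi(\cdot,t)$ at $0$. For a suitable $L=Cr^{-1/2}$ we have $|\nabla\ell|\le L$ and
\begin{equation}\label{e:L}
|\phi(x',t)-\ell(x')|\le L|x'|^2\ \text{ for }|x'|\le\tfrac18,\qquad 1+|\ell(x')|\le L|x'|^2\ \text{ for }|x'|=\tfrac18 .
\end{equation}

In the strip $U=B'_{1/8}\times(-t,t)$ consider the harmonic polynomials
\[
\Theta=|x'|^2+t^2+(n-1)\big(9t^2-(x_n+2t)^2\big),\qquad\psi^\pm=x_n+\e_k(\ell\pm L\Theta).
\]
On $\overline U$ we have $\Theta\ge|x'|^2+t^2$ and $\p_n\Theta\le-2t$. Since $|\nabla\psi^\pm|^2=1\pm2\e_kL\,\p_n\Theta+O(\e_k^2)$, it follows that $|\nabla\psi^+|<1<|\nabla\psi^-|$ in $U$ for large $k$. We claim that, for large $k$,
\begin{equation}\label{e:trap}
(\psi^-)_+\le w_k\le(\psi^+)_+
\end{equation}
on $\p U$. On the top this follows from the first inequality in \eqref{e:L}, since $|\phi_k-\phi|\le Lt^2$ there for large $k$. On the side it follows from the second inequality and flatness. On the bottom all three functions vanish. By Lemma \ref{l:compare}, \eqref{e:trap} holds throughout $U\supset B_r$.

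The origin is a free boundary point, so \eqref{e:trap} forces $\psi^-(0)\le0\le\psi^+(0)$, that is, $|\ell(0)|\le L\Theta(0)$. Also $\Theta\le Cr^2$ in $B_r$. The vector $(\e_k\nabla\ell,1)$ has length $1+O(\e_k^2)$; let $\nu_k$ be its direction. Then for large $k$,
\[
|\psi^\pm-x\cdot\nu_k|\le C_0r^{3/2}\e_k\ \text{ in }B_r,\qquad|\nu_k-e_n|\le C_0r^{-1/2}\e_k .
\]
If $r$ was chosen with $C_0r^{1/2}\le1/2$, then \eqref{e:trap} shows that $w_k$ is not a counterexample.
\end{proof}

\begin{corollary}\label{c:lip}
There are universal $\e_1,C>0$ such that the following hold for every solution $w$ that is $\e$-flat in $B_1$ with $0<\e\le\e_1$.
\begin{enumerate}
\item[(i)] Let $x_0\in\p\Omega\cap B_{3/4}$, $j\ge0$ and $r_j=r^j/4$. Then $w$ is $2^{3-j}\e$-flat in $B_{r_j}(x_0)$ in a direction $\nu_j$ with $|\nu_j-e_n|\le C\e$.
\item[(ii)] $|\nabla w-e_n|\le C\e$ in $\Omega\cap B_{1/2}$.
\end{enumerate}
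\end{corollary}

\begin{proof}
As $|x_0\cdot e_n|\le\e$, (i) holds for $j=0$ with $\nu_0=e_n$. For $j\ge1$ we rescale and iterate Proposition \ref{p:improve}.

For (ii), let $x\in\Omega\cap B_{1/2}$. If $x_n\ge1/16$, apply Lemma \ref{l:interior}. Otherwise a nearest point $x_0\in\p\Omega$ is at distance $d\le1/8$ from $x$. Choose $j$ with $r_{j+1}<2d\le r_j$. Since $B_d(x)\subset\Omega\cap B_{r_j}(x_0)$, part (i) gives
\[
(x-x_0)\cdot\nu_j\ge d-8\e r_j\ge rr_j/4 .
\]
Rescale $B_{r_j}(x_0)$ to $B_1$ and rotate $\nu_j$ to $e_n$. Then $x$ lands in the fixed compact set $\overline{B}_{1/2}\cap\{x_n\ge r/4\}$, and Lemma \ref{l:interior} gives $|\nabla w(x)-\nu_j|\le C\e$.
\end{proof}

Part (ii) shows that $\p_\nu u\ge0$ in $B_{1/2}$ for unit vectors with $\nu\cdot e_n\ge C\e$. So it also contains the monotonicity theorem \cite[Theorem 1.1]{AKS}.

\section{The hodograph transform}\label{s:hodograph}

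We now prove Theorem \ref{t:main} using the following estimate, whose proof is given in Section \ref{s:L2}. Its constants do not depend on the weight.

\begin{proposition}\label{p:L2}
For each $m\ge2$ there are $\kappa,C>0$, depending only on $m$ and $n$, with the following property. Let $a:(0,1)\to(0,1]$ be continuous, and let $N:\R^n\to\R^n$ satisfy $\|N\|_{C^m}\le\kappa$. Suppose that $\phi$ is Lipschitz in $B_1^+$, that $|\nabla\phi|\le1$, and that
\begin{equation}\label{e:weak}
\int_{B_1^+}a(y_n)\big(\nabla\phi+N(\nabla\phi)\big)\cdot\nabla\psi\,dy=0
\end{equation}
for all Lipschitz $\psi$ with compact support in $B_1$. Then for every horizontal unit vector $e$,
\[
\int_{B_{1/4}^+}a(y_n)|\p_e^m\phi|^2\,dy\le C.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\e=\e_1<1$. By Lemmas \ref{l:min} and \ref{l:weight}, $w=h^{-1}(u)$ is a solution, and it is $\e$-flat in $B_1$. Fix $x_0\in\p\Omega\cap B_{1/2}$ and $k\ge1$. It suffices to show that $\p\Omega$ is a $C^k$ graph in some neighborhood of $x_0$. Let $m$ be given by Lemma \ref{l:slice} for the order $2k$, and let $\delta\le1/4$ be small depending on $m$ and $n$.

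Apply Corollary \ref{c:lip}(i) with $j$ large, and then (ii) to the rescaling of $w$ in $B_{r_j}(x_0)$. After a rigid motion and a dilation we have $x_0=0$ and
\[
(x_n-\delta)_+\le w\le(x_n+\delta)_+\ \text{ in }B_3,\qquad|\nabla w-e_n|\le\delta/2\ \text{ in }\Omega\cap B_3 .
\]
On each segment $\{x'\}\times[-2,2]$ with $|x'|<1$, the function $w$ thus vanishes up to a height $q(x')$, and then increases strictly to a value larger than $1$. Define a $C^1$ function $v$ on $B_1'\times(0,1)$ by
\[
w(y',v(y))=y_n .
\]
Then $\nabla v=(-\nabla'w,1)/\p_nw$, so $\phi=(v-y_n)/\delta$ satisfies $|\phi|\le1$ and $|\nabla\phi|\le1$. In particular $\phi$ is Lipschitz up to $\{y_n=0\}$, and the free boundary is the graph of $q=\delta\phi(\cdot,0)$.

To find the equation for $\phi$, let $\psi$ be Lipschitz with compact support in $B_1^+$, and test \eqref{e:X} with $\psi(x',w(x))$ on $B_1'\times(-2,2)$. This gives
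\[
\int a(w)\Big(\nabla'w\cdot\nabla'\psi+\tfrac12(|\nabla w|^2-1)\,\p_n\psi\Big)\p_nw\,dx=0 .
\]
In the variables $y=(x',w(x))$ we have $dy=\p_nw\,dx$, and the identity reads
\begin{equation}\label{e:H}
\int_{B_1^+}a(y_n)H(\delta\nabla\phi)\cdot\nabla\psi\,dy=0,\qquad H(\xi)=\Big(\frac{\xi'}{1+\xi_n},\ \frac12-\frac{1+|\xi'|^2}{2(1+\xi_n)^2}\Big).
\end{equation}
It remains true when $\psi$ only has compact support in $B_1$. Indeed, we can test with $\chi_\sigma(y_n)\psi$, and the term containing $\chi_\sigma'$ is at most $Ca(2\sigma)\to0$.

The map $H$ is smooth for $|\xi|<1$, and $H(\xi)=\xi+O(|\xi|^2)$. Let $N(\xi)$ be $\delta^{-1}H(\delta\xi)-\xi$ multiplied by a fixed cutoff in $C_c^\infty(B_2)$ that equals $1$ on $B_1$. Then \eqref{e:H} is \eqref{e:weak}, and $\|N\|_{C^m}\le C(m,n)\delta\le\kappa$ for small $\delta$.

By Proposition \ref{p:L2}, the bound $a(t)\ge t^{s_2}$ and Lemma \ref{l:slice}, there are heights $t_j\in(2^{-j},2^{1-j})$, $j\ge4$, with $\|\phi(\cdot,t_j)\|_{C^{2k}(B'_{1/8})}\le C2^{j/2}$. The differences $d_j=\phi(\cdot,t_{j+1})-\phi(\cdot,t_j)$ satisfy $|d_j|\le2^{1-j}$, because $|\nabla\phi|\le1$. By interpolation on $B'_{1/8}$,
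\[
\|d_j\|_{C^k}\le C\|d_j\|_{C^0}^{1/2}\|d_j\|_{C^{2k}}^{1/2}\le C2^{-j/4}.
\]
Hence $\phi(\cdot,0)=\phi(\cdot,t_4)+\sum_{j\ge4}d_j$ belongs to $C^k(B'_{1/8})$, and so does $q$.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} estimates}\label{s:L2}

We estimate finite differences rather than derivatives. All quantities are then finite from the start, and the order $m$ is reached directly.

\begin{proof}[Proof of Proposition \ref{p:L2}]
Integrals and norms are taken on $\R^{n-1}\times(0,1)$ with respect to the measure $a(y_n)\,dy$, which is invariant under $T$. Constants depend only on $m$ and $n$, and we assume $\kappa\le1$.

Let $P=\nabla\phi$ in $B_1^+$ and $P=0$ elsewhere, and fix $\tau<1/(4m)$. For $j\le m$, the function $D^jP$ is supported in $B_2$ and satisfies $|D^jP|\le(2/\tau)^j$. Put
\[
\zeta=(\tfrac12-|y|)_+,\qquad\eta=\zeta+\tau,
\]
so that $|D\eta|\le1$ and $\eta/2\le T\eta\le2\eta$. Define
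\[
I_j=\|\eta^jD^jP\|_{2m/j}\quad(0\le j\le m),\qquad\lambda=\max_{1\le j\le m}I_j^{1/j}<\infty .
\]
Here $I_0=\|P\|_\infty\le1$.

It is enough to bound $\lambda$ independently of $\tau$. Indeed, in $B_{1/2}^+$ we have $D^m\phi(y)=\fint_0^\tau e\cdot D^{m-1}P(y+se)\,ds$, and $\zeta(y)\le\eta(y+se)$ for $0\le s\le\tau$. Hence
\begin{equation}\label{e:lower}
\|\zeta^{m-1}D^m\phi\|_2\le\|\eta^{m-1}D^{m-1}P\|_2\le CI_{m-1}\le C\lambda^{m-1},
\end{equation}
and the proposition follows on letting $\tau\to0$. We may assume $\lambda\ge1$.

\smallskip
\emph{Step 1: the chain rule.} We claim that
\begin{equation}\label{e:chain}
|D^m[N(P)]|\le C\kappa\max_{1\le j\le m}|D^jP|^{m/j}.
\end{equation}
Fix $y$ and let $\rho=\max_{1\le j\le m}|D^jP(y)|^{1/j}$, so that $\tau\rho\le2$. Newton's polynomial
\[
\pi(s)=P(y)+\sum_{j=1}^m\frac{s(s-\tau)\cdots(s-(j-1)\tau)}{j!}\,D^jP(y)
\]
agrees with $P(y+se)$ at $s=0,\tau,\dots,m\tau$. Therefore $D^m[N(P)](y)$ is a weighted average of $(N\circ\pi)^{(m)}$ over $[0,m\tau]$. On this interval,
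\[
|\pi^{(i)}|\le C\sum_{j=i}^m\tau^{j-i}\rho^j\le C\rho^i\qquad(1\le i\le m).
\]
The ordinary chain rule now gives $|(N\circ\pi)^{(m)}|\le C\kappa\rho^m$, which proves \eqref{e:chain}.

\smallskip
\emph{Step 2: Caccioppoli's inequality.} Applying \eqref{e:weak} to horizontal translates of a test function $\psi$ supported in $\overline B_{1/2}$ gives
\[
\int\big(D^mP+D^m[N(P)]\big)\cdot\nabla\psi=0.
\]
Take $\psi=\zeta^{2m}D^m\phi$. By Young's inequality, and then \eqref{e:chain} and \eqref{e:lower},
\[
\|\zeta^mD^mP\|_2\le C\|\zeta^mD^m[N(P)]\|_2+C\|\zeta^{m-1}D^m\phi\|_2\le C\kappa\lambda^m+C\lambda^{m-1}.
\]
Since $\eta^m\le C(\zeta^m+\tau^m)$ and $\|\tau^mD^mP\|_2\le C$, we conclude that
\begin{equation}\label{e:top}
I_m\le C(\kappa\lambda^m+\lambda^{m-1}).
\end{equation}

\smallskip
\emph{Step 3: summation by parts.} Let $1\le j<m$, $p=2m/j>2$ and $g=D^jP$. Then
\begin{align*}
I_j^p&=\int\eta^{2m}|g|^{p-2}g\cdot D(D^{j-1}P)=-\int D\big(\eta^{2m}|g|^{p-2}g\big)\cdot TD^{j-1}P\\
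&\le C\int\Big[\big(\eta^j|g|+\eta^j|Tg|\big)^{p-2}\,\eta^{j+1}|Dg|+\big(\eta^j|g|\big)^{p-1}\Big]\,\eta^{j-1}|TD^{j-1}P| .
\end{align*}
We apply H\"older's inequality. For the first term the reciprocal exponents add up to $\frac{p-2}p+\frac{j+1}{2m}+\frac{j-1}{2m}=1$. For the second they add up to $\frac{p-1}p+\frac{j-1}{2m}<1$, and the integrand is supported in $B_2$. Since $\eta\le2T\eta$, the shifts cost only a constant. This gives $I_j^p\le C(I_j^{p-2}I_{j+1}+I_j^{p-1})I_{j-1}$, that is,
\begin{equation}\label{e:GN}
I_j^2\le CI_{j-1}(I_{j+1}+I_j).
\end{equation}

\smallskip
\emph{Step 4: absorption.} The numbers $\beta_j=I_j/\lambda^j$ are at most $1$. By \eqref{e:top} and \eqref{e:GN},
\[
\beta_m\le C(\kappa+\lambda^{-1}),\qquad\beta_j^2\le C(\beta_{j+1}+\lambda^{-1})\quad(1\le j<m).
\]
So $\beta_j\le C(\kappa+\lambda^{-1})^{2^{j-m}}$ for $1\le j\le m$. By the definition of $\lambda$, one of these $\beta_j$ equals $1$. Hence $\kappa+\lambda^{-1}\ge c$ for some $c=c(m,n)\in(0,1)$. With $\kappa=c/2$ we get $\lambda\le2/c$.
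\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{The range \texorpdfstring{$\gamma_1\le-1/3$}{gamma1 <= -1/3}}\label{s:all}

When $s_1\le1$, the cutoff argument for \eqref{e:cacc} is not available. Instead, we show that the limit $\phi$ inherits a Neumann condition from the conservation law \eqref{e:X}.

\begin{proof}[Proof of Theorem \ref{t:all}]
After Lemma \ref{l:min}, we used only that $w$ is a solution in the sense of Definition \ref{d:sol}, and $s_1>1$ was used only for \eqref{e:cacc}. So it suffices to prove \eqref{e:cacc} for every $s_1>0$.

\smallskip
\emph{Step 1: there is no flux through the free boundary.} Let $w$ be a solution in $B_1$ and let $0\le\zeta\in C_c^\infty(B_1)$. Write $\chi=\chi_\sigma(u)$. Testing $\Delta u=h''(w)$ with $\zeta\chi$ gives
\[
\int_\Omega\zeta\big(h''(w)\chi+|\nabla u||\nabla\chi|\big)\le\int|\nabla u||\nabla\zeta|
\]
for every $\sigma$. In particular $\zeta h''(w)\in L^1(\Omega)$.

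By \eqref{e:a} we have $h(t)\ge\frac t2h'(t/2)\ge cth'(t)$ and $th''\ge ch'$, so $a\le Chh''$. Moreover $|\nabla\chi|\le2|\nabla u|/u$, and $\nabla\chi=0$ a.e.\ on $\{u\ge2\sigma\}$. Since $a(w)|\nabla w|^2=|\nabla u|^2$, it follows that
\begin{equation}\label{e:noflux}
\int_\Omega\zeta a(w)(1+|\nabla w|^2)|\nabla\chi|\le C\Big(\sup_{\{u<2\sigma\}\cap\operatorname{supp}\zeta}|\nabla u|\Big)\int_\Omega\zeta\big(h''(w)+|\nabla u||\nabla\chi|\big).
\end{equation}
This tends to $0$ with $\sigma$, because $\nabla u$ is continuous and vanishes on $\{u=0\}$.

\smallskip
\emph{Step 2: an approximate Neumann condition.} Suppose also that $w$ is $\e$-flat in $B_1$ with $\e\le1$, and let $E=\nabla w-e_n$. By \eqref{e:w},
\[
\dv(a(w)E)=\tfrac12a'(w)|E|^2\ge0\qquad\text{in }\Omega .
\]
Test this with $\chi\zeta^2(w-x_n+\e)$, whose last factor lies in $[0,2\e]$ on $\Omega$, and let $\sigma\to0$ using \eqref{e:noflux}. We get
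\[
\int_\Omega a(w)\zeta^2|E|^2\le4\e\int_\Omega a(w)\zeta|E||\nabla\zeta|.
\]
Both sides are finite, since $a(w)|E|^2\le2|\nabla u|^2+2a(w)$. Hence
\begin{equation}\label{e:energy}
\int_{\Omega\cap B_{3/4}}a(w)|E|^2\le C\e^2
\end{equation}
with $C$ universal. Now let $\psi$ be Lipschitz and supported in $B_{3/4}$, and test \eqref{e:X} with $\chi\psi$. By \eqref{e:noflux}, \eqref{e:XE} and \eqref{e:energy},
\begin{equation}\label{e:almost}
\Big|\int_\Omega a(w)E\cdot\nabla\psi\Big|\le C\e^2\|\nabla\psi\|_\infty .
\end{equation}

\smallskip
\emph{Step 3: the limit.} Apply \eqref{e:energy} and \eqref{e:almost} to the sequence in Lemma \ref{l:limit}, for which $E=\e_k\nabla\phi_k$. The set $\{w_k>0\}\cap\{x_n<\sigma\}$ has measure at most $C(\sigma+\e_k)$. By \eqref{e:energy}, it contributes at most $C(\sigma+\e_k)^{1/2}\|\nabla\psi\|_\infty$ to $\int a_k(w_k)\nabla\phi_k\cdot\nabla\psi$. Letting $k\to\infty$ and then $\sigma\to0$, we obtain
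\[
\int_{B_{3/4}^+}a|\nabla\phi|^2\le C,\qquad\int_{B_{3/4}^+}a\nabla\phi\cdot\nabla\psi=0 .
\]
For small $\tau$, the function $z=D^j\phi$ therefore has finite weighted energy in $B_{1/2}^+$, and it satisfies the same identity for Lipschitz $\psi$ supported in $B_{1/2}$.

Given $\zeta\in C_c^\infty(B_{1/2})$, take $\psi(x)=(\zeta^2z)(x',|x_n|+\sigma)$. As $a$ is nondecreasing, $\nabla\psi$ is bounded in $L^2(B_{1/2}^+,a\,dx)$ uniformly in $\sigma$, so it converges weakly to $\nabla(\zeta^2z)$ as $\sigma\to0$. Hence $\int_{B_{1/2}^+}a\nabla z\cdot\nabla(\zeta^2z)=0$, and \eqref{e:cacc} follows by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
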